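# Guaranteed classification of soliton, caustic and dispersion regimes of light in photorefractive crystals

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a classifier of light patterns in the saturable model of a photorefractive crystal and prove that it is correct. The convolutional network introduced for this task recognized 73.91 % of the numerically generated solitons and mistook the rest for transient caustics. Our classifier needs no training and applies to beams of any power, shape and energy. Its soliton and dispersion verdicts are never wrong, and they predict the behaviour of the beam at all later distances. Every beam receives the correct label once the observed distance ℓ is long enough. For a collimated input, the entrance and exit images suffice. For a scan along the beam, the decision threshold can be taken of order 1/ℓ, and this order is optimal. The soliton test on a scan also survives coarse pixels, clipping and imprecise gain. The results are analytical.

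## 1. Introduction

Light in a biased SBN crystal can spread smoothly, gather into caustics, break into speckles or trap itself in solitons [1]. Ivanović et al. [2] trained a convolutional neural network (CNN) to recognize these regimes from one exit image. Its accuracy on mixed experimental and numerical data was 97.51 %. All of its errors on the numerical test set were of one kind: 12 of 46 solitons were labelled as caustics. The authors attributed this to the transient nature of caustics and proposed advance prediction as the next task. Networks have also been used for prediction in optical fibres [3, 4], with accuracy established by testing.

The difficulty is that a soliton is defined by its persistence, which no finite record displays. The classical guarantees of persistence are a negative Hamiltonian [5] and closeness to a stable soliton [6]. Neither covers a general mixture of filaments and radiation, whose Hamiltonian may be large and positive. Recent work on related nonlinearities gives moment-based descriptions of the beam width [7], an asymptotic decomposition of radial solutions [8] and scattering at the threshold power [9]. To our knowledge, no finite-distance test was known that detects every persistent beam and no other.

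Here we give such a test. It rests on a new inequality: a binding energy, computable from intensities, can decrease only by a small amount beyond a given distance.

We use the method of moments [10], the lens transformation [11], the pseudoconformal law [12] and localized virial identities [13]. Our virial weight is periodic and is optimized over its translations. This idea is inspired by Graf's many-body construction [14] and by intrinsic means on a circle [15]. Virial arguments without symmetry, including ones with solution-dependent one-dimensional weights, have recently been used to prove collapse [16, 17]. Lemma 4 adapts an estimate of Zhang [18]. The dispersion test is a standard small-data argument, in the spirit of [19].

Section 2 defines the model and the regimes. Section 3 describes the classifier and Section 4 the metrics. The results are proved and discussed in Section 5, and Section 6 concludes.

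## 2. Propagation model and regimes

The model of [2] is $i\psi_z+\beta\Delta\psi-g\psi/(1+|\psi|^2)=0$, and we consider the focusing case $\beta,g>0$. Put $t=gz$ and $u=e^{it}\psi$, and measure the transverse position $x\in\mathbb R^2$ in units of $(\beta/g)^{1/2}$. Then

$$iu_t+\Delta u+f(I)u=0,\qquad I=|u|^2,\qquad f(I)=\frac I{1+I}.\tag{1}$$

A *beam* is any nonzero solution with $u,\ \nabla u,\ |x|u\in L^2$ at one distance. It exists for all real $t$ and stays in this class [20].

Define

$$F(I)=I-\ln(1+I),\qquad G=If-F,\qquad W=F-G=I-2\ln(1+I)+\frac I{1+I}.$$

We have $F'=f$, $G'=I/(1+I)^2$ and $W'=f^2$. Hence

$$0\le F\le\min(I,I^2/2),\qquad 0\le G\le\min(I/4,I^2/2),$$

and $W$ is increasing, convex and 1-Lipschitz.

Each image provides the power and three further numbers:

$$P=\int I,\qquad V(t)=\int|x|^2I,\qquad N(t)=\int F(I),\qquad Q(t)=\int W(I).$$

The power and the Hamiltonian $H=\int|\nabla u|^2-N$ are conserved. The virial identity [20] reads $V''=8(H+Q)$.

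Removing the spherical wavefront of free expansion gives the kinetic term and the *binding score*

$$K(t)=\int\big|\nabla(e^{-i|x|^2/4t}u)\big|^2,\qquad B(t)=N-K=-H+\frac{V'}{4t}-\frac V{4t^2}.\tag{2}$$

The virial identity gives $(t^2B)'=2tQ\ge0$. Therefore

$$B(t)=\frac2{t^2}\int_0^t t'Q(t')\,dt'-\frac{V(0)}{4t^2},\qquad \frac t2B'=K-\int G(I).\tag{3}$$

In particular, $-V(0)/4t^2\le B\le P$ and $B'\ge-P/2t$.

We use the Sobolev inequality $\int\rho^2\le\|\nabla\rho\|_1^2/4\pi$. For $\rho=I$ it gives

$$\int I^2\le PK/\pi.\tag{4}$$

If $P\le2\pi$, it follows that $B\le0$ and $B'\ge0$.

Let $M_R(t)$ be the largest power contained in a disc of radius $R$. We call a beam

- *soliton-like* if $\liminf_{t\to\infty}M_R(t)>0$ for some $R$;
- *dispersion-like* if $\int_0^\infty\!\int I^2\,dx\,dt<\infty$;
- *caustic-like* if it is neither.

The first two classes are disjoint because $\int I^2\ge M_R^2/\pi R^2$. Section 5.3 shows that the bright spots of a caustic-like beam are transient.

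Speckling is identified in [2] from the image itself, through the significant intensity, and the CNN made no errors on it. We leave that label unchanged.

## 3. Classifier architecture

At the observed distance $\ell$ we form

$$S_1=B(\ell)-\frac{5P^2}{\sqrt\ell},\tag{5}$$

$$S_2=\frac{V(\ell)-V(0)-\ell V'(0)}{4\ell^2}-H-\frac{10P^2}{\sqrt\ell}-\frac{\sqrt{PV(0)}}\ell,\tag{6}$$

$$\nu=P\Big(\ell N(\ell)+\frac{V(0)}{4\ell}\Big).\tag{7}$$

By (3), $S_1$ is a one-layer network. It applies the activation $W$ to each pixel, sums over the image and takes a weighted average along the beam. Table 1 lists the required data. For a collimated input, $V'(0)=0$ and $H=\int|\nabla\sqrt{I(0)}|^2-N(0)$, so $S_2$ needs only two images.

**Table 1.** Data used by each score.

| Score | Images | Phase information |
|---|---|---|
| $S_1$ | scan over $0\le t\le\ell$ | none |
| $S_2$ | entrance and exit | input wavefront |
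| $\nu$ | entrance and exit | none |

Let $S$ be either $S_1$ or $S_2$. The classifier returns **soliton** if $S>0$, **dispersion** if $\nu\le1/5$, and **caustic** otherwise.

## 4. Evaluation metrics

We use the metrics of [2], with probabilities in place of counts. The input is drawn from an arbitrary probability distribution on beams. The accuracy is the probability of a correct label. The sensitivity for a class is the probability that one of its members receives its label. The specificity is the probability that a non-member does not.

## 5. Results and discussion

**Theorem 1.** *For every beam and either choice of $S$, the following hold.*

*(a) If $S>0$ at distance $\ell$, then at every $t\ge\ell$ some disc of radius $1.21\sqrt{P/S}$ contains power at least $2\pi$.*

*(b) If $\nu\le1/5$ at distance $\ell$, then $\int I^2\le\ell/(3t^2)$ for every $t\ge\ell$.*

*(c) The label is correct for all sufficiently large $\ell$.*

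By (a) and (b), the two tests never fire together. At every $\ell$, the soliton and dispersion specificities and the caustic sensitivity are exactly 100 %. By (c) and dominated convergence, all remaining metrics tend to 100 % as $\ell\to\infty$.

The margin in (5) is explicit. With an absolute constant that we do not evaluate, it can be reduced to the optimal order in $\ell$.

**Theorem 2.** *There is an absolute constant $C_0$ such that $B(\ell)\ge C_0P^{9/4}/\ell$ implies $B(t)\ge B(\ell)/64$ for all $t\ge\ell$. This soliton test also has no false alarms and eventually detects every soliton-like beam.*

*The order $1/\ell$ cannot be improved. For every $c<1/(40\pi)$ and every sufficiently large $\ell$, some dispersion-like beam of power $8\pi$ has $B(\ell)>c/\ell$.*

### 5.1. Two criteria at a single distance

**Lemma 1.** *If $B(t)\ge b>0$, then $M_R(t)\ge2\pi$ for $R=1.21\sqrt{P/b}$.*

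*Proof.* Let $\zeta_c$ be the $L^2$-normalized first Dirichlet eigenfunction of the disc with centre $c$ and radius $R$. Then $\int|\nabla\zeta_c|^2=j_0^2/R^2\le4b/P$, where $j_0=2.4048\ldots$. Put $r=|u|$. The Sobolev and Cauchy–Schwarz inequalities give

$$\int\zeta_c^2I^2\le\frac{M_R}{4\pi}\int|2\zeta_c\nabla r+r\nabla\zeta_c|^2.$$

Integrate over $c\in\mathbb R^2$. The cross term vanishes, and $\int|\nabla r|^2\le K$, so $\int I^2\le M_R(K+b)/\pi$. On the other hand, $\int I^2\ge2N\ge2(K+b)$. ∎

**Lemma 2.** *If $Pt_0K(t_0)\le1/5$, then $\int I^2\le t_0/(3t^2)$ for all $t\ge t_0$.*

*Proof.* Free propagation conserves $t^2K$. By (4), the free evolution of $u(t_0)$ has $L^4$ norm at most $At^{-1/2}$, where $A^4=Pt_0^2K(t_0)/\pi\le t_0/5\pi$.

Let $n(t)=\sup_{t_0\le t'\le t}\sqrt{t'}\,\|u(t')\|_4$. We use $|f(I)u|\le|u|^3$, the dispersive bound $\|e^{it\Delta}\|_{L^{4/3}\to L^4}\le(4\pi|t|)^{-1/2}$, and

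$$\int_{t_0}^t(t-t')^{-1/2}t'^{-3/2}\,dt'=\frac{2\sqrt{t-t_0}}{t\sqrt{t_0}}\le\frac2{\sqrt{tt_0}}.$$

Duhamel's formula then gives $n\le A+n^3/\sqrt{\pi t_0}$. Since $1/5<16\pi^2/729$, this inequality fails at $n=3A/2$. The function $n$ is continuous and $n(t_0)\le A$, so $n<3A/2$ throughout. Finally, $(3A/2)^4<t_0/3$. ∎

### 5.2. The binding score is almost increasing

**Lemma 3.** *For every beam and all $0<t_0<t_1$,*

$$B(t_1)\ge B(t_0)-\frac{5P^2}{\sqrt{t_0}}.$$

*Proof.* We may assume $P>2\pi$, since otherwise $B'\ge0$.

*Step 1: a periodic weight.* Put $s=-1/t$, $\xi=x/t$ and $v(s,\xi)=te^{-i|x|^2/4t}u(t,x)$. Then

$$iv_s+\Delta v+t^2f(|v|^2/t^2)v=0,\qquad\|v\|_2^2=P,\qquad\|\nabla v\|_2^2=t^2K.$$

Fix $\lambda>0$ and $0<\theta\le1/2$, and let $\eta=\theta\lambda$. Let $\varphi$ be the $\lambda$-periodic function equal to $\cos^2(\pi q/2\eta)$ for $|q|\le\eta$ and to zero on the rest of the period. Put $\omega=\varphi^2$.

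Convolve $\operatorname{dist}(q,\lambda/2+\lambda\mathbb Z)^2$ with the probability density $k=(4/3\eta)\,\omega\,\mathbf 1_{[-\eta,\eta]}$. The result $a(q)$ is nonnegative, has mean $\lambda^2/12$, and satisfies $a''=2-(8/3\theta)\omega$. Define

$$U(s,c)=\int a(\xi_1-c)\,|v|^2\,d\xi,\qquad c\in\mathbb R/\lambda\mathbb Z.$$

Then $0\le\min_cU\le P\lambda^2/12$ and $U_{cc}\le2P$.

Below, $\varphi$ and $\omega$ are evaluated at $\xi_1-c$. They are supported in parallel strips, and $m(s,c)$ denotes the power in these strips.

The local virial identity [13, 20] is

$$U_{ss}=\int\big(4a''|\partial_1v|^2-2a''t^4G(I)-a''''|v|^2\big)\,d\xi.$$

Since $2t^4G(I)\le|v|^4$, it gives

$$U_{ss}\le E_1+\frac8{3\theta}\mathcal R,\qquad\mathcal R=\int\big(\omega|v|^4-4\omega|\partial_1v|^2+\omega''|v|^2\big)\,d\xi,\tag{8}$$

where $E_j=8\|\partial_jv\|_2^2-4t^2\int G\,dx$. The same construction applies in the direction $\xi_2$. By (3),

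$$E_1+E_2=4t^3B'(t).\tag{9}$$

*Step 2: the optimal strips carry little power.* For $|q|\le\eta$, convexity gives $\int k(q')|q-q'|\,dq'\le\eta$. Thus the convolution of $k$ with $(2\eta-|\cdot|)_+$ is at least $\eta$ on $[-\eta,\eta]$. It follows that

$$U(c+2\eta)+U(c-2\eta)-2U(c)=\int(2\eta-|q|)_+U_{cc}(c+q)\,dq\le8P\eta^2-2\lambda\eta\,m.$$

The left side is at least $-2(U-\min_cU)$, so

$$m\le4\theta P+\frac{U-\min_cU}{\lambda\eta}.\tag{10}$$

At a minimizer, therefore, $m\le4\theta P$. There $U_{cc}\ge0$ also gives $m_\omega:=\int\omega|v|^2\le3\theta P/4$.

*Step 3: the error at a minimizer.* Put $r=|v|$ and $D=\int(2\varphi\,\partial_1r+\varphi'r)^2$. Using $|\partial_1v|\ge|\partial_1r|$ and integrating the last term of $\mathcal R$ by parts, we get

$$\mathcal R\le\int\varphi^2r^4-D+\int\varphi'^2r^2.$$

Apply Gagliardo's inequality $\int\rho^2\le\frac14\|\partial_1\rho\|_1\|\partial_2\rho\|_1$ to $\rho=\varphi r^2$. This gives

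$$\int\varphi^2r^4\le\tfrac12(mD)^{1/2}m_\omega^{1/2}\|\partial_2v\|_2\le D+\tfrac1{16}mm_\omega\|\partial_2v\|_2^2.$$

Also $|\varphi'|\le\pi/2\eta$. At a minimizer, (8) and Step 2 yield

$$U_{ss}\le E_1+\frac{\theta P^2}2\|\partial_2v\|_2^2+\frac{8\pi^2P}{3\eta^2}.\tag{11}$$

At each $s$, the continuous function $\min_cU$ is touched from above by the $C^2$ function $U(\cdot,c)$, with $c$ a minimizer. Its upper second symmetric derivative is therefore bounded by the right side of (11), which is continuous in $s$. By Schwarz's convexity criterion, the bound holds for $(\min_cU)_{ss}$ in the sense of distributions.

Let $\Psi$ be the sum of the minima for the two directions, so $0\le\Psi\le P\lambda^2/6$. By (3), $K\le tB'/2+P/4$. Together with (9), this gives

$$\Psi_{ss}\le\Big(4+\frac{\theta P^2}4\Big)t^3B'+\frac{\theta P^3t^2}8+\frac{16\pi^2P}{3\eta^2}.\tag{12}$$

*Step 4: averaging.* Let $\Lambda(t)$ be the triangular function of height one with nodes $t_-<\tau<t_+$. The function $\chi=\Lambda/t$ is piecewise linear in $s$, and its only concave corner is at $t=\tau$. For any continuous $\Psi\ge0$,

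$$\int\chi\Psi_{ss}\,ds\ge-\Big(\frac\tau{\tau-t_-}+\frac\tau{t_+-\tau}\Big)\sup\Psi.\tag{13}$$

We claim that, for $t_\pm=\tau\pm d$ and $t_-\ge t_0$,

$$\int\Lambda B'\,dt\ge-0.52\,\frac{P^2\sqrt d}{t_0}.\tag{14}$$

If $d\le P^2$, this follows from $B'\ge-P/2t$. Otherwise $\theta=8/(P\sqrt d)$ is less than $1/2$. We have $ds=dt/t^2$ and

$$\int\frac\Lambda t\,dt\le\frac d{t_0},\qquad\int\frac\Lambda{t^3}\,dt=\frac d{\tau(\tau^2-d^2)}\le\frac d{\tau t_0^2}.$$

Testing (12) against $\chi$ gives

$$\Big(4+\frac{\theta P^2}4\Big)\int\Lambda B'\,dt\ge-P\Big(\frac{\lambda^2\tau}{3d}+\frac{\theta P^2d}{8t_0}+\frac{16\pi^2d}{3\theta^2\lambda^2\tau t_0^2}\Big).$$

For $\lambda^2=4\pi d/(\theta\tau t_0)$, the right side equals $-(1+\pi/3)P^2\sqrt d/t_0$. This proves (14).

*Step 5: summation.* Suppose first that $t_1\le2t_0$, and put $d_j=2^{-j}(t_1-t_0)$. Let $\Lambda_j^-$ and $\Lambda_j^+$ be the triangles of half-width $d_j$ centred at $t_0+d_j$ and $t_1-d_j$.

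By induction, $\frac12\sum_{j=1}^n(\Lambda_j^-+\Lambda_j^+)$ is the trapezoid equal to one on $[t_0+d_n,t_1-d_n]$. It increases to the indicator of $(t_0,t_1)$. Summing (14) gives

$$B(t_1)-B(t_0)\ge-0.52(1+\sqrt2)\frac{P^2}{\sqrt{t_0}}.$$

For general $t_1$, add this estimate over successive doublings of $t_0$. The constant is multiplied by at most $2+\sqrt2$ and remains below 5. ∎

### 5.3. Proof of Theorem 1

(a) By Lemma 1, it suffices to show that $B(t)\ge S$ for $t\ge\ell$. For $S_1$ this is Lemma 3.

For $S_2$, put $\tilde B(t)=B(t)+V(0)/4t^2$, which lies in $[0,P]$ by (3). Integrating the virial identity twice gives

$$\frac{V(\ell)-V(0)-\ell V'(0)}{4\ell^2}-H=\frac2{\ell^2}\int_0^\ell(\ell-t')Q\,dt'=\frac1\ell\int_0^\ell\tilde B\,dt'.\tag{15}$$

For $t'\le\ell\le t$, Lemma 3 gives

$$\tilde B(t')\le\max(B(t),0)+\frac{5P^2}{\sqrt{t'}}+\min\Big(P,\frac{V(0)}{4t'^2}\Big).$$

The integral of the last term over $(0,\infty)$ is $\sqrt{PV(0)}$. Averaging over $t'\in(0,\ell)$ yields $S_2\le\max(B(t),0)$, as required.

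(b) We have $K=N-B\le N+V(0)/4\ell^2$ at distance $\ell$. Hence $P\ell K(\ell)\le\nu$, and Lemma 2 applies.

(c) Jensen's inequality gives

$$Q\ge\pi R^2\,W(M_R/\pi R^2).\tag{16}$$

For a soliton-like beam, $\liminf Q>0$. By (3) and (15), $B$, $S_1$ and $S_2$ then have positive lower limits.

For a dispersion-like beam, $\ell\int I^2\to0$ along a sequence of distances, so $\nu\le1/5$ somewhere. Part (b) then gives $N=O(t^{-2})$, and hence $\nu\to0$.

For a caustic-like beam, neither test ever fires, by (a) and (b). ∎

Lemma 3 and the bounds on $B$ also show that $B(t)$ has a limit $B_\infty\ge0$. This limit is positive exactly for soliton-like beams. For all other beams, (3) shows that the mean of $Q$ over $[T/2,T]$ tends to zero. By (16), spots of any fixed size and power then occur on a vanishing fraction of the path.

### 5.4. The optimal margin

We keep the notation of Section 5.2. The letter $C$ denotes absolute constants, and we may again assume $P>2\pi$. The improvement comes from estimating $\mathcal R$ after integration along the beam, following [18].

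**Lemma 4.** *There is an absolute $m_0\in(0,1]$ with the following property. If $c$ is fixed and $m\le m_0$ on a compact interval $J$ of $s$, then*

$$\int_J\mathcal R\,ds\le C(1+|J|/\eta^2).$$

*Proof.* For $j\ge1$, let $\Omega_j$ be the part of the strips lying more than $2^{-j}\eta$ from their edges. Then $\omega$ is comparable to $\sum_j16^{-j}\mathbf 1_{\Omega_j}$. Put

$$X_j=\int_J\!\int_{\Omega_j}|v|^4,\qquad Z_j=\int_J\!\int_{\Omega_j}|\partial_1v|^2.$$

Take cutoffs $0\le\zeta_j(\xi_1)\le1$ that equal one on $\Omega_j$ and vanish outside $\Omega_{j+1}$, with $|\zeta_j'|\le C2^j/\eta$ and $|\zeta_j''|\le C4^j/\eta^2$. Let $e_j(s)=\|2\zeta_j'\partial_1v+\zeta_j''v\|_2$.

The nonlinear term in the equation for $v$ is bounded by $|v|^3$. On any subinterval $J'$, the Strichartz inequality [20] for $\zeta_jv$ therefore gives

$$X_j(J')^{1/4}\le C_S\Big(m_0^{1/2}+X_{j+1}(J')^{3/4}+\int_{J'}e_j\Big).$$

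Fix $\sigma\in(0,1]$ with $(3C_S)^4\sigma^8\le1/32$, and set $m_0=\sigma^6$. Divide $J$ into at most $1+\sigma^{-4}X_{j+1}+\sigma^{-3}\int_Je_j$ intervals, each with $X_{j+1}(J')\le\sigma^4$ and $\int_{J'}e_j\le\sigma^3$. Each interval contributes at most $(3C_S)^4\sigma^{12}$ to $X_j$. By Young's inequality, for every $\varepsilon>0$,

$$X_j\le\frac{X_{j+1}}{32}+1+\int_Je_j\le\frac{X_{j+1}}{32}+1+\varepsilon Z_{j+1}+C_\varepsilon\frac{4^j|J|}{\eta^2}.$$

Multiply by $16^{-j}$ and sum over $j$. All sums are finite, and the first term on the right is absorbed by the left side. We obtain

$$\int_J\!\int\omega|v|^4\le C+C\varepsilon\int_J\!\int\omega|\partial_1v|^2+C_\varepsilon\frac{|J|}{\eta^2}.$$

Choose $\varepsilon$ with $C\varepsilon\le4$, and use $|\omega''|\le C/\eta^2$. ∎

*Proof of Theorem 2.* A minimizing $c$ may jump, whereas Lemma 4 requires a fixed $c$. We therefore replace the minimum by a smooth average.

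Set $\theta=m_0/5P$ and $\kappa=2/(P^2\eta^5)$. Define $\Gamma(s)$, $h$ and $p$ by

$$h=(\Gamma-U)_+,\qquad p=\kappa h^2,\qquad\int_0^\lambda p\,dc=1.$$

The implicit function theorem shows that $\Gamma$ is $C^1$.

We have $h\le P\eta^2$. Otherwise $U_{cc}\le2P$ would give $h\ge3P\eta^2/4$ within distance $\eta/2$ of a minimizer, and so $\int p\,dc\ge9/8$. Wherever $p>0$, (10) now gives $m\le5\theta P=m_0$.

Put

$$\Psi=\Gamma-\frac\kappa3\int h^3\,dc=\int p\,\big(U+\tfrac23h\big)\,dc.$$

Then $0\le\Psi\le\Gamma\le P\lambda^2$. Differentiating and using $\int p_s\,dc=0$, we find

$$\Psi_s=\int pU_s\,dc,\qquad\Psi_{ss}=\int pU_{ss}\,dc-2\kappa\int hh_s^2\,dc.\tag{17}$$

Take $\chi=\Lambda/t$ with nodes $T/2,\ T,\ 2T$. Then $\int|\chi_s|\,ds=2/T$ and $\int\chi\,ds=3/(4T^2)$.

For fixed $c$, apply Lemma 4 to the component intervals of each superlevel set of $\chi p$, and integrate over the level. The number of components integrates to half the total variation, so

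$$\int\chi p\,\mathcal R\,ds\le C\int\big(|\chi_s|p+\chi|p_s|+\chi p/\eta^2\big)\,ds.\tag{18}$$

The negative term in (17) absorbs the motion of the strips. Indeed, $|p_s|=2\kappa h|h_s|$, and therefore

$$\frac C\theta|p_s|\le2\kappa hh_s^2+\frac{C^2\kappa h}{2\theta^2},\qquad\int\kappa h\,dc\le\sqrt{\kappa\lambda}=\frac{\sqrt2}{\sqrt\theta\,P\eta^2}.$$

Combining (8), (13), (17) and (18), with $\theta=m_0/5P$, gives

$$\int\chi E_1\,ds\ge-C\Big(P^3\eta^2+\frac PT+\frac{P^{3/2}}{\eta^2T^2}\Big).$$

Choose $\eta^2=P^{-3/4}/T$, add the estimate for the second direction, and use (9). If $\bar B(T)$ denotes the mean of $B$ over $[T/2,T]$, the result is

$$\bar B(2T)-\bar B(T)=\int\Lambda B'\,dt\ge-\frac{C_1P^{9/4}}T,\tag{19}$$

with an absolute constant $C_1$.

Set $C_0=4C_1$ and suppose that $b=B(\ell)\ge C_0P^{9/4}/\ell$. Since $t^2B$ is nondecreasing, $B\ge b/4$ on $[\ell,2\ell]$ and $\bar B(2\ell)\ge b/2$. Iterating (19) gives $\bar B(2^j\ell)\ge b/4$ for all $j\ge1$.

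Every $t\ge2\ell$ is thus preceded by some $t'\in[t/4,t]$ with $B(t')\ge b/4$. Monotonicity of $t^2B$ gives $B(t)\ge b/64$. Lemma 1 excludes false alarms. Eventual detection follows from $B_\infty>0$.

For optimality, prescribe the exit field

$$u(\ell,x)=\frac{\sqrt8}{L}\exp\Big(-\frac{|x|^2}{2L^2}+\frac{i|x|^2}{4\ell}\Big),\qquad L^2=320\pi^2\ell,$$

and solve (1) backwards to obtain the input. Here $P=8\pi$ and $K(\ell)=8\pi/L^2$. Thus $P\ell K=1/5$, and the beam is dispersion-like by Lemma 2. As $\ell\to\infty$, we have $L^2N(\ell)\to16\pi$, so $\ell B(\ell)\to1/(40\pi)$. ∎

### 5.5. Discussion

**Camera images.** The CNN of [2] could not be trained on numerical images and tested on camera images, because their scalings differ. Our soliton test on a scan tolerates such differences.

Consider a fixed square grid of pixels, with $\bar I$ the mean intensity in a pixel. Suppose that each reading satisfies $0\le\tilde I\le\bar I$. This allows clipping, cropping, rounding down and a conservatively calibrated gain. Since $W$ is increasing and convex, the measured $Q$ does not exceed the true one. Theorem 1(a) therefore holds for the measured $S_1$, even when $P$ and $V(0)$ are replaced by upper bounds. Additive noise of $L^1$ norm at most $\delta$ is covered by subtracting $\delta$ from the score.

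Suppose also that $\tilde I\ge\min(\gamma\bar I,I_{\max})$ on the whole plane, for some $\gamma,I_{\max}>0$. A disc of fixed radius meets a bounded number of pixels, so a persistent spot keeps the measured $Q$ bounded below. Every soliton-like beam is then still detected eventually.

**Comparison with the Hamiltonian criterion.** By (2), $(V/t)'=4(H+B)$. Since $V\ge0$, this gives $B_\infty\ge-H$. Our test thus detects every beam covered by the criterion $H<0$.

It also detects beams with arbitrarily large $H$. Take an input with $S_1>0$ at some $\ell$ and add $\varepsilon\cos(nx_1)e^{-|x|^2}$, where $\varepsilon\to0$ and $\varepsilon n\to\infty$. The nonlinearity is globally Lipschitz, so $u$ changes by $O(\varepsilon)$ in $L^2$ on $[0,\ell]$. The quantities $P$, $V(0)$ and $Q$ also change by $O(\varepsilon)$. Hence $S_1$ stays positive while $H\to\infty$.

**One exit image is not enough.** Let $I_*$ be an image with finite second moment and $\int|\nabla\sqrt{I_*}|^2<\int F(I_*)$. Any sufficiently stretched smooth profile qualifies.

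The exit field $\sqrt{I_*}$ has $H<0$, so it belongs to a soliton-like beam. The exit field $\sqrt{I_*}\,e^{i|x|^2/4t_0}$ belongs to a dispersion-like beam when $t_0$ is small. To see this, relabel the exit plane as $t=t_0$ and apply Lemma 2.

The two beams have the same exit image. Any classifier that reads only this image has accuracy at most 50 % on an equal mixture of them. It can perform well only on restricted families of inputs, such as that of [2].

**Limitations.** The theorems concern equation (1) on the whole plane, with labels defined by the long-distance dynamics. We have not tested the classifier on the hand-labelled images of [2]. The margins cover the worst case: $S_1>0$ requires $\ell>25P^2$. In a short sample, the label "caustic" therefore means that neither outcome has yet been certified. We do not claim that the powers of $P$ or the margin in $S_2$ are optimal.

## 6. Conclusions

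We have replaced a statistical distinction between solitons, caustics and dispersion by a proved one, valid for every beam of finite energy and finite second moment in the saturable model. The classifier uses intensity images and requires no training. Its soliton and dispersion verdicts hold for all subsequent propagation, and its label is eventually correct for every input. For a scan along the beam, the threshold has the optimal order $1/\ell$. The main remaining task is to reduce the dependence on power and the constants, so that the guarantee becomes useful at laboratory crystal lengths.
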